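\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Vol}{\operatorname{Vol}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
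\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}
\title{$L^q$ norms on compact quotients of $\PGL_n$ in depth aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study automorphic forms of level $Q=p^c$ on compact quotients attached to division algebras of any degree $n$, with an arbitrary local vector at $p$. For fixed $p$ and $c\to\infty$ we show that $|F|\le Q^\epsilon$ outside a set of polynomially small $L^2$ mass. For fixed $c$ and almost all $p$ we obtain the optimal bound $\|F\|_q\ll Q^\epsilon$ for some $q>2$. Both results hold for all forms when $n=2$, and for all but a polynomially small proportion of forms when $n\ge 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Sup norm problem}
Iwaniec and Sarnak \cite{IS} conjectured that a Hecke eigenform on a compact arithmetic surface is essentially bounded, and they saved a small power over the local bound. The known results in higher rank are savings of this kind. In the depth aspect, Hu \cite{Hu} considered an $L^2$-normalised form $F\in\pi$ on $\PGL_n$ whose component at $p$ is a minimal vector with generic induction datum. He showed that on a compact domain
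\begin{equation}\label{Eq:Hu}
\sup|F|\ll C(\pi)^{\frac{n-1}{4}-\frac{1}{8n^3}}.
\end{equation}
Such a bound is still compatible with $F$ being supported on a set of volume $C(\pi)^{-\frac{n-1}{2}+\frac1{4n^3}}$. One expects instead that $F$ is spread over the whole space, with values of size $C(\pi)^{o(1)}$. In this paper we prove this in the sense of $L^2$ mass, for almost all forms on compact quotients of every rank, and for every choice of local vector.

Let $\mathcal D$ be a central division algebra of degree $n\ge2$ over $\Q$, and let $S$ be its set of ramified primes. We assume that $\mathcal D_{\ell_0}$ is a division algebra for some prime $\ell_0$, which is automatic when $n$ is a prime power. Let $G=\mathcal D^\times/\mathbb G_m$ and let $p\notin S$ be an odd prime, so that $G(\Q_p)=\PGL_n(\Q_p)$. Let $U^p$ be the product of a maximal compact subgroup of $G(\R)$ and the images of the unit groups of a maximal order at the primes $\ell\ne p$. We give the compact space
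$$X=G(\Q)\backslash G(\A)/U^p$$
its probability measure. We identify an automorphic representation $\pi$ with its space of $U^p$-fixed vectors in $L^2(X)$, and call it \emph{cuspidal} if it is not a character. It has a Laplace eigenvalue $\Lambda_\pi$ and unitarily normalised standard Hecke eigenvalues $\lambda_\pi(m)$.

Let $K(c)\subset\PGL_n(\Z_p)$ be the principal congruence subgroup of level $Q=p^c$. A function or a set \emph{has level $Q$} if it is $K(c)$-invariant. The minimal vectors of \cite{Hu}, in their standard position, have level $Q\asymp C(\pi)^{1/n}$.

\begin{defn}\label{Defn:full}
For primes $\ell\notin S\cup\{p\}$ put $a_\pi(\ell)=|\lambda_\pi(\ell)|$ if $n\ge3$, and $a_\pi(\ell)=|\lambda_\pi(\ell)|+|\lambda_\pi(\ell^2)|$ if $n=2$. We call $\pi$ \emph{$\delta$-full at level $Q$} if
$$\sum_{P<\ell\le 2P}a_\pi(\ell)\ge P^{1-\delta}\qquad\text{for }P=Q^\delta.$$
\end{defn}

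When $n=2$ the relation $\lambda_\pi(\ell)^2-\lambda_\pi(\ell^2)=1$ gives $a_\pi(\ell)\ge1$, so every $\pi$ is $\delta$-full once $Q$ is large. For $n\ge 3$ the condition holds for almost all $\pi$, by Proposition \ref{Prop:density} below. Our main result is the following.

\begin{theo}\label{Theo:main}
Fix $p$ and $\epsilon>0$. For every sufficiently small $\delta>0$ the following holds when $Q=p^c$ is large. Let $\pi$ be cuspidal and $\delta$-full at level $Q$, with $\Lambda_\pi\le Q^\delta$. Then
\begin{equation}
\int_A|F|^2\le Q^{-\delta}\|F\|_2^2
\end{equation}
for every $F\in\pi$ and every measurable set $A\subset X$ of level $Q$ with $\Vol(A)\le Q^{-\epsilon}$.
\end{theo}

The set $A$ is arbitrary and may depend on $F$. Taking $A=\{|F|>Q^\epsilon\}$ gives the next statement.

\begin{cor}\label{Cor:main}
If moreover $F$ has level $Q$ and $\|F\|_2=1$, then
$$\int_{|F|>Q^\epsilon}|F|^2\le Q^{-\delta}\qquad\text{and}\qquad \tfrac12Q^{-\epsilon}\le\|F\|_1\le1.$$
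\end{cor}

When the prime is allowed to vary we can go beyond $L^2$.

\begin{theo}\label{Theo:Lq}
Fix $c\ge1$. There are $q=q(n,c)>2$ and an exceptional set of primes, with $O(x^{1/2})$ elements up to $x$, with the following property. Fix $\Lambda,\epsilon>0$ and a sufficiently small $\delta>0$. Suppose that $p$ is not exceptional, and that $\pi$ is cuspidal and $\delta$-full at level $Q=p^c$ with $\Lambda_\pi\le\Lambda$. Then every $F\in\pi$ of level $Q$ satisfies
\begin{equation}\label{Eq:Lq}
\|F\|_q\ll Q^\epsilon\|F\|_2,
\end{equation}
uniformly in $p$. Under the Lindel\"of hypothesis for standard $L$-functions, the same holds for all $p$ and $c$, and for every $q<\frac{2n}{n-1}$.
\end{theo}

\begin{prop}\label{Prop:density}
Fix $\Lambda$ and a sufficiently small $\delta>0$. Then, uniformly in $p$ and $c$,
$$\sum_{\substack{\Lambda_\pi\le\Lambda\\ \pi\text{ not $\delta$-full at level }Q}}\dim\pi^{K(c)}\ll Q^{n^2-1-\delta}\log Q.$$
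\end{prop}

For $\Lambda$ large, the sum over all $\pi$ with $\Lambda_\pi\le\Lambda$ has order $Q^{n^2-1}$ by limit multiplicity \cite{DW}. So both theorems apply unconditionally outside a polynomially small proportion of the spectrum.

\subsection{Positivity and thickening}
The proofs of the two theorems use no counting of Hecke returns. There are two ingredients.
\begin{enumerate}
\item[(I)] Hecke operators have positive kernels, so $|\lambda_\pi(\ell)||F|\le T_\ell|F|$. We sum this over $\ell$ and expand $|F|$ spectrally. A representation $\sigma$ survives only if its $L$-function has a zero near the line $\Re s=1$, and very few $\sigma$ do. For almost all $p$ there are none that matter, which gives Theorem \ref{Theo:Lq}.
\item[(II)] For a fixed $p$ such $\sigma$ may exist. We then only learn that a small set carrying $F$ also carries a vector of some $\sigma$ which is as smooth as the set itself. We show that such a set can be thickened: it can be made invariant under a much larger group at almost no cost in volume. For an extremal set this is a contradiction.
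\end{enumerate}
The model for (II) is the minimal vector. It has level $Q$, but its absolute value has level about $Q^{1/2}$ and is also invariant under a torus \cite{Hu,HNS,Ne}. We look for similar extra invariance for an arbitrary vector, using the fact that its frequencies lie close to a level set of the Casimir form. This form is isotropic, which leads to non-commuting directions of thickening and to analysis on a nilpotent group.

\subsection{Comparison}
For sub-local bounds of the type \eqref{Eq:Hu} in other aspects see \cite{BM,Ma,BHMM}, and for $\GL_2$ in depth aspect see \cite{HNS,HS,AT}. Theorem \ref{Theo:main}, applied to one cell of the group under which a minimal vector is an eigenvector, gives a bound of this type with an unspecified saving. Corollary \ref{Cor:main} cannot be made pointwise in its present generality, since a $D$-dimensional space of functions always contains a unit vector of sup norm at least $D^{1/2}$.

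On $\GL_2$, the optimal $L^4$ bound is due to Ki \cite{Ki} for Maass forms and to Fischer \cite{Fi} for newforms in depth aspect. Their proofs use the Fourier expansion and formulas for these particular vectors. For power savings on compact surfaces see \cite{HH}. For $n\ge3$ we are not aware of an earlier bound with the optimal exponent for any $q\ne2$, even for almost all forms.

The closest predecessors of Theorem \ref{Theo:main} are the bounds of Bourgain--Lindenstrauss \cite{BL} and Silberman--Venkatesh \cite{SV} for the mass of tubes around subgroups. Brooks and Lindenstrauss \cite{BrL} treat arbitrary subsets of a regular graph of large girth, but only when their size is a small power of the number of vertices. Kamber and Kaufman \cite{KK} show that an eigenfunction of a single Hecke operator can have small support.

Several ideas are borrowed. The scarcity of exceptions in (I) goes back to Linnik and, for automorphic forms, to Duke--Kowalski \cite{DK}. The division into broad and narrow points is that of Bourgain--Guth \cite{BG}. Our treatment of broad points is an entropy version of the multilinear Kakeya argument in \cite{Gu}. It is related to local entropy averages \cite{HoS} and to work on Alberti representations \cite{BKO,ALM}. The integrability argument in Lemma \ref{Lem:generation} is that of Ricci--Stein \cite{RS}.

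\subsection{Further possible generalisations}
We do not improve the exponent in \eqref{Eq:Hu}, and our proof of Theorem \ref{Theo:main} gives no explicit $\delta$.

For $n\ge3$ we have not removed the fullness condition. It is a short-range lower bound for Hecke eigenvalues of the kind considered in \cite{IS}, and it follows from the Riemann and Ramanujan hypotheses. The way we avoid it for $n=2$ would require a zero density estimate for the family $L(s,\Ad\sigma)$.

The split group over $\Q$ is not covered, because Eisenstein series would contribute too many terms in (I). The prime $\ell_0$ removes the residual spectrum for the same reason. It would be interesting to carry out (II) at an archimedean place.

\section{Preliminary notations and results}
Except in Lemma \ref{Lem:transfer} and Sections \ref{Sec:Lq} and \ref{Sec:density}, the prime $p$ is fixed. We argue with sequences, omit the index, and pass to subsequences freely. There is a parameter $R\to\infty$. We write $x\lesssim y$ for $x\le R^{o(1)}y$, and $x\approx y$ for $x\lesssim y\lesssim x$.

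Put $d=n^2-1$ and $\fg=\mathfrak{sl}_n(\Q_p)$, with the maximum norm and the pairing $\langle x,y\rangle=\operatorname{tr}(xy)$. Let $\psi$ be an additive character with kernel $\Z_p$. For a lattice $\fn\subset\fg$ let $\fn^\perp=\{\xi:\langle\xi,\fn\rangle\subset\Z_p\}$. For $j\ge2$ put $\fk_j=p^j\mathfrak{sl}_n(\Z_p)$ and $K_j=\exp\fk_j\subset\PGL_n(\Q_p)$, so that $K(j+O(1))\subset K_j\subset K(j)$. We write $\fk=\fk_2$ and $K=K_2$. For an open subgroup $N\subset K$ let $\E_Nf(x)$ be the average of $f(xg)$ over $g\in N$.

\begin{defn}
Put $\{x,y\}=p^{-2}[x,y]$. A lattice $\fn\subset\fk$ is \emph{uniform} if $\{\fn,\fn\}\subset\fn$. In this case $N=\exp\fn$ is an open subgroup of $K$, which we also call uniform and denote by the corresponding capital letter.
\end{defn}

We use the following facts from \cite[Chapters 3, 4, 9]{DDMS}. Indices of uniform groups equal the indices of their lattices. If $\fn\subset\fm$ are uniform and $\{\fm,\fn\}\subset\fn$, then $N$ is normal in $M$, and $M/N$ is $\fm/\fn$ with the Campbell--Hausdorff law. This law has coefficients in $\Z_p$ when written with $\{\,,\}$. Every open subgroup of $K$ contains a uniform subgroup of index bounded in terms of $n$ and $p$.

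\begin{lem}[Orbit method \cite{Ho,BS}]\label{Lem:orbit}
The irreducible smooth representations of a uniform group $N$ correspond to the $\Ad(N)$-orbits $\Omega\subset\fg/\fn^\perp$. The character attached to $\Omega$ is $\exp x\mapsto|\Omega|^{-1/2}\sum_{\xi\in\Omega}\psi(\langle\xi,x\rangle)$.
\end{lem}

We regard orbits as subsets of $\fg$. By the character formula, a representation of a uniform subgroup occurs in a representation of $N$ if and only if the two orbits meet. Twisting by a character $\psi(\langle\zeta,\log\,\cdot\,\rangle)$ translates an orbit by $\zeta$.

For $m$ coprime to $S$ and $p$, let $T_m$ be the standard Hecke operator divided by $m^{(n-1)/2}$. It has eigenvalue $\lambda_\pi(m)$. Put $t_m=T_m$ if $n\ge3$, and $t_m=T_m+T_{m^2}$ if $n=2$. For $F\in\pi$ and $\Lambda\ge\Lambda_\pi$, positivity of the Hecke and heat kernels gives
\begin{equation}\label{Eq:positivity}
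a_\pi(\ell)|F|\le t_\ell|F|,\qquad a_\pi(\ell)|F|\le t_\ell^*|F|,\qquad |F|\le\exp\Big(1-\frac{\Delta}{1+\Lambda}\Big)|F|,
\end{equation}
where $\Delta\ge0$ is the Laplacian. We fix a smooth function $\phi\ge0$ supported in $[1/2,4]$, with $\phi\ge1$ on $[1,2]$.

\begin{lem}\label{Lem:transfer}
At most $n$ characters occur in $L^2(X)$. A cuspidal $\sigma$ with a nonzero vector of level $Q$ transfers to a cuspidal representation $\Pi$ of $\GL_n$. When $n=2$, the representation $\Ad\Pi$ of $\GL_3$ is also cuspidal. These \emph{attached} representations have analytic conductor $\ll(Q(1+\Lambda_\sigma))^{O(1)}$, uniformly in $p$, and each of them determines $\sigma$ up to $O(1)$ choices.
\end{lem}
\begin{proof}
The characters come from Dirichlet characters of $p$-power conductor and order dividing $n$. By \cite{Ba,BR}, $\sigma$ transfers injectively to a discrete representation $\Pi$, compatibly with the local correspondences. Since $\sigma_{\ell_0}$ is a character, $\Pi_{\ell_0}$ is a unitary representation with the cuspidal support of a twisted Steinberg representation. By Casselman's theorem \cite[XI.4]{BW} it is a twisted Steinberg representation or a character. In the second case strong approximation would make $\Pi$, and hence $\sigma$, a character. So $\Pi_{\ell_0}$ is generic, and $\Pi$ is not residual.

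The conductor of $\Pi$ is bounded at $S$, and is $Q^{O(1)}$ at $p$. At infinity the transfer preserves the infinitesimal character, which has size $O(1+\Lambda_\sigma^{1/2})$. When $n=2$, the Steinberg component shows that $\Pi$ is not dihedral. The statements about $\Ad\Pi$ then follow from \cite{GJ} and \cite[Theorem 4.1.2]{Ra}.
\end{proof}

Away from $S\cup\{p\}$, the Dirichlet series of the eigenvalues of $t_m$ is $L(s,\Pi)$ if $n\ge3$, and $L(s,\Pi)+L(s,\Ad\Pi)/\zeta(2s)$ if $n=2$.

\begin{lem}[{\cite[Theorem 1.2]{TZ}}, see also \cite{HT}]\label{Lem:zerodensity}
Let $C,T\ge1$, $0\le\vartheta\le1/2$ and $\epsilon>0$. Consider the cuspidal representations of $\GL_m$ over $\Q$ with trivial central character and analytic conductor at most $C$. Their $L$-functions have altogether $O_{m,\epsilon}((CT)^{b\vartheta+\epsilon})$ zeros with $\Re s>1-\vartheta$ and $|\Im s|\le T$. Here $b$ depends only on $m$.
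\end{lem}

\section{Thickening}
This section only uses the action of $\PGL_n(\Q_p)$ on $X$, and the fact that a given $\sigma\subset L^2(X)$ is a multiple of an irreducible representation of this group.

\subsection{Frequencies of an irreducible representation}
Let $\Sigma\subset\fk_c^\perp$ be the union of the orbits of the $K$-types in $\sigma^{K_c}$. It is $\Ad(K)$-invariant. By the $N$-types of a vector we mean those occurring in the span of its $N$-translates.

\begin{lem}\label{Lem:frequency}
\begin{enumerate}
\item A fixed invariant homogeneous polynomial of degree $j$ on $\fg$ varies by $O(p^{(j-1)c})$ on $\Sigma$.
\item Let $N_0\subset N$ be uniform. Suppose that $N_0$ acts on $F\in\sigma^{K_c}$ by a character, with orbit $\xi_0+\fn_0^\perp$. Then the orbit of each $N$-type of $F$ meets $\Sigma\cap(\xi_0+\fn_0^\perp)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take two $K$-types in $\sigma^{K_c}$, with orbits $\Omega$ and $\Omega'$. By irreducibility some $g$ intertwines them. Lemma \ref{Lem:orbit} for $K\cap gKg^{-1}$ then gives $\xi\in\Omega$ and $\xi'\in\Ad(g)\Omega'$ with
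$$\xi-\xi'\in(\fk\cap\Ad(g)\fk)^\perp=\fk^\perp+\Ad(g)\fk^\perp.$$
Hence $\Omega$ meets $\Ad(g)\Omega'$. Since $\fk^\perp$ is bounded, the polynomial varies by $O(p^{(j-1)c})$ on each of $\Omega$ and $\Omega'$.

(2) The orbit meets both $\Sigma$ and $\xi_0+\fn_0^\perp$. Two points of it differ by an element of $\Ad(N)$, which preserves $\Sigma$, and by an element of $\fn^\perp\subset\fn_0^\perp$.
\end{proof}

The next lemma says that a wave packet propagates in the direction of its frequency.

\begin{lem}\label{Lem:propagation}
Let $N_0\subset N$ and $F$ be as in Lemma \ref{Lem:frequency}(2). Let $Y\in\fk$ satisfy $\{Y,\fn\}\subset\fn$, and put $\fn'=\fn+\Z_pY$. Suppose that
$$\tau(\xi_0+\fn_0^\perp)\subset Y+\fn$$
for some $\tau\in\Q_p$ with $|\tau|p^c$ sufficiently small. Then $\E_N|F|^2=\E_{N'}|F|^2$.
\end{lem}
\begin{proof}
The characters of the cyclic group $N'/N$ are $\chi=\psi(\langle\zeta,\log\,\cdot\,\rangle)$ with $\zeta\in\fn^\perp$. Suppose that $\int_{N'}|F(xg)|^2\chi(g)\,dg\ne0$ for some $x$. We must show that $\chi$ is trivial.

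By Schur orthogonality two $N'$-types of $F$ differ by a twist by $\chi$. We apply Lemma \ref{Lem:frequency}(2) to $N'$. After changing $\zeta$ modulo $\fn'^\perp$, we find $\xi\in\Sigma\cap(\xi_0+\fn_0^\perp)$ with $\xi+\zeta\in\Sigma$. Lemma \ref{Lem:frequency}(1), for the polynomial $\frac12\langle\xi,\xi\rangle$, gives
$$\langle\tau\xi,\zeta\rangle+\tfrac12\langle\tau\zeta,\zeta\rangle\in\Z_p.$$
Here $\tau\xi\in Y+\fn$ and $\tau\zeta\in\tau\fn_0^\perp\subset\fn$. So $\langle Y,\zeta\rangle\in\Z_p$, as required.
\end{proof}

\subsection{Nilpotent coordinates}\label{Sec:coordinates}
For the rest of this section $J$ is a uniform group of index $R\to\infty$ in $K$, and $F\in\sigma$ is $J$-invariant. Let $c$ be the least integer with $K_c\subset J$. Then $R^{1/d}\ll p^c\ll R$, and the largest vector of $p^c\fj^\perp$ has norm $\asymp1$. Choose $t\in\Q_p$ of largest absolute value with
$$t\,\fj^\perp\subset\fj.$$
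As $\fj\subset\fk$, we have $|t|p^c\ll1$. Along a subsequence we are therefore in one of two cases. In the \emph{nilpotent case}, $|t|p^c\le R^{-\delta_0}$ for a fixed $\delta_0>0$. In the \emph{solvable case}, $|t|p^c\approx1$.

Fix a non-principal ultrafilter on the index set. Call a sequence $x$ in $\Q_p$ \emph{moderate} if the limit of $\log|x|/\log R$ along the ultrafilter is at most $0$, and \emph{tiny} if this limit is negative. The moderate sequences modulo the tiny ones form a field $\KK\supset\Q_p$. Finitely many identities over $\KK$ lift to estimates which hold along a subsequence.

\begin{lem}\label{Lem:coordinates}
Assume the nilpotent case. We may replace $\fj$ by $p^h\fj$ and $t$ by $p^{5h}t$, with $0\le h=o(\log R)$, so that the following holds. There are an integer $u\asymp\log R$, a basis $v_1,\dots,v_d$ of $\fg$ contained in $\fj$, and weights $w_\alpha\in\{0,\dots,d\}$. The vectors of weight one are $v_1,\dots,v_e$, where $e\ge1$. Let $v_\alpha^*$ be the dual basis, and put
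$$z_a=tv_a^*\quad(a\le e),\qquad \fz=\sum_{a\le e}\Z_pz_a,\qquad \fb_0=\sum_\alpha\Z_pv_\alpha.$$
\begin{enumerate}
\item[(a)] $\{v_\alpha,v_\beta\}\in\fb_0$, and its $\gamma$-th coordinate is divisible by $p^u$ unless $w_\alpha,w_\beta\ge1$ and $w_\gamma\ge w_\alpha+w_\beta$. If $w_\alpha\ge1$, then $v_\alpha\in p^u\fk$.
\item[(b)] $tv_\alpha^*\in\fb_0$, and its coordinates of weight zero are divisible by $p^u$. Also $|t|p^c\le p^{-u}$.
\item[(c)] For $i\ge1$, the weight $i$ parts of the $i$-fold brackets $\{\,,\}$ of $v_1,\dots,v_e$ span a sublattice of index $\lesssim1$ in $\sum_{w_\alpha=i}\Z_pv_\alpha$.
\item[(d)] $\fz$ has rank $e$, and has index $\lesssim1$ in $\Q_p\fz\cap\fj$. Moreover
$$p^{3u}\fj\subset\fb_0,\qquad\{\fj,\fz\}\subset\fz+p^{8u}\fj,\qquad\{\fb_0,\fz\}\subset p^u\fz+p^{8u}\fj.$$
\end{enumerate}
\end{lem}
\begin{proof}
Take coordinates in a basis of $\fj$. The moderate vectors modulo the tiny ones form a $d$-dimensional Lie algebra $\bar\fj$ over $\KK$. In the same way $\fj^\perp$ gives its dual $\bar\fj^*$. Multiplication by $t$ induces a map $\bar t:\bar\fj^*\to\bar\fj$ which is nonzero, symmetric and equivariant. So its image $\fu$ is a nonzero ideal, and its kernel is the annihilator $\fu^\perp$.

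Elements of $\fu$ are represented by matrices of norm $\lesssim R^{-\delta_0}$. As $\fj\supset\fk_c$, their $i$-fold brackets vanish in $\bar\fj$ when $i\delta_0>1$. Thus $\fu$ is nilpotent. Let $\fu=\fu^1\supset\fu^2\supset\cdots$ be its lower central series, which consists of ideals of $\bar\fj$. Choose a basis of $\bar\fj$, with weights, such that $\fu^i$ is spanned by the vectors of weight at least $i$. After scaling we can lift it to vectors $v_\alpha\in\fj$. Those of positive weight have tiny norm.

The following statements hold over $\KK$. The $\gamma$-th coordinate of $[v_\alpha,v_\beta]$ vanishes if $w_\gamma<w_\alpha+w_\beta$. The $\beta$-th coordinate of $tv_\alpha^*$ vanishes if $w_\alpha w_\beta=0$. The $i$-fold brackets of $v_1,\dots,v_e$ span $\fu^i/\fu^{i+1}$. The $z_a$ form a basis of $\bar t((\fu^2)^\perp)$. This space is an ideal of $\bar\fj$, and it commutes with $\fu$ because $[\fu,(\fu^2)^\perp]\subset\fu^\perp$.

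We lift these statements. Choose $u\asymp\log R$ so that $|t|p^c$ and all the tiny quantities involved are at most $p^{-10u}$. Choose $h=o(\log R)$ so that all the moderate ones are at most $p^{h-2}$. Now replace $\fj$ by $p^h\fj$ and $t$ by $p^{5h}t$. Multiply $v_\alpha$ by $p^{2h}$ if $w_\alpha\ge1$, and by $p^{2u}$ if $w_\alpha=0$.

The coordinates in (a) and (b) which involve only positive weights become integral. The tiny coordinates grow by a factor $\lesssim p^{4u}$, so they remain divisible by $p^u$. A structure constant which is not tiny and involves weight zero gains a factor $p^{2u}$. The $z_a$ are all multiplied by $p^{3h}$. This gives (a)--(d).
\end{proof}

We keep the original $c$, so $F$ is still $K_c$-invariant. Put $m_1=\lfloor u/10d\rfloor$. For $0\le j\le m\le m_1$ define
$$\fb_{m,j}=\sum_{w_\alpha=0}\Z_pv_\alpha+\sum_{w_\alpha\ge1}p^{j-w_\alpha m}\Z_pv_\alpha,\qquad\fb_m=\fb_{m,0},\qquad\fz_m=p^{-m}\fz+p^{4u}\fj.$$
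By (a), (b) and (d) we have $\fz_m\subset\fb_m\subset\fk$ and
\begin{equation}
\{\fb_m,\fb_{m,j}\}\subset\fb_{m,j},\qquad\{\fj,\fz_m\}\subset\fz_m,\qquad\{\fb_0+\fz_m,\fz_m\}\subset\fz_0.
\end{equation}
So these lattices are uniform, and $Z_0\subset B_0\subset J$. The group $J$ normalises $Z_m$. The quotient $Z_m/Z_0\cong(\Z/p^m)^e$ is centralised by $B_0$, and
\begin{equation}\label{Eq:newdirections}
[Z_m\cap J:Z_0]\lesssim1.
\end{equation}

Let $\kappa\le m_1/2$ be a multiple of $d$ with $\kappa\asymp\log R$, and put $\Gamma=(\Z/p^\kappa)^e$. We identify $\theta\in\Gamma$ with the character $\exp(p^{-\kappa}\sum s_az_a)\mapsto\psi(p^{-\kappa}\sum s_a\theta_a)$ of $Z_\kappa/Z_0$. Decomposing $F$ under $Z_\kappa$ gives
\begin{equation}\label{Eq:caps}
F=\sum_{\theta\in\Gamma}F_\theta.
\end{equation}
Each $F_\theta$ lies in $\sigma^{K_c}$ and is $B_0$-invariant. The group $J$ acts on $\Gamma$ by automorphisms and permutes the $F_\theta$ accordingly.

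\subsection{Entropy and broad frequencies}
For a bounded probability density $\nu$ on $X$ put $\cE(N)=\int\nu\log\E_N\nu$. This decreases as $N$ grows.

\begin{lem}\label{Lem:generation}
Let $\fn\subset\fm$ be uniform with $\{\fm,\fn\}\subset\fn$, and let $Y_1,\dots,Y_e\in\fm$ with $e\le d$. Suppose that under $\{\,,\}$ the $Y_a$ generate a subring of $\fm/\fn$ of index $D$ which is nilpotent of class at most $d$. Put $\fn_a=\fn+\Z_pY_a$. Then
$$\cE(N)-\cE(M)\ll_{n,p}\sum_a\big(\cE(N)-\cE(N_a)\big)+\log D+1.$$
\end{lem}
\begin{proof}
Let $\mathfrak f$ be the free nilpotent Lie ring over $\Z_p$ of class $d$ on generators $y_1,\dots,y_e$, with bracket $\{\,,\}$ and the corresponding group law. Sending $y_a$ to $Y_a$ gives a group homomorphism $\iota:\mathfrak f\to M/N$ whose image has index $D$.

The one-parameter subgroups through the $y_a$ generate the associated algebraic group. So for a suitable word $a_1,\dots,a_l$ the polynomial map
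$$\Phi:\Z_p^l\to\mathfrak f,\qquad\Phi(s)=(s_1y_{a_1})\cdots(s_ly_{a_l}),$$
is dominant. Let $\mathrm{Jac}$ be a nonzero maximal minor of its differential, and let $\varrho$ be the density of the image of Haar measure. Freeze the variables not differentiated in this minor. By change of variables and B\'ezout's theorem, the conditional density is a sum of boundedly many values of $|\mathrm{Jac}|^{-1}$. Hence $\int\varrho^{1+\epsilon}\ll\int|\mathrm{Jac}|^{-\epsilon}<\infty$ for small $\epsilon$. Fix $\beta>0$ with $\varrho\in L^{1/(1-\beta)}$. All of this depends only on $e$, $n$ and $p$.

We may assume that $\nu$ is $N$-invariant. Choose $x_0$ at random with density $\nu$. Given $x_{i-1}$, choose $s_i\in\Z_p$ with density $\nu(x_{i-1}\exp(s_iY_{a_i}))/\E_{N_{a_i}}\nu(x_{i-1})$, and put $x_i=x_{i-1}\exp(s_iY_{a_i})$. Then every $x_i$ has density $\nu$. The relative entropy of $(s_1,\dots,s_l)$ given $x_0$, with respect to Haar measure, has mean
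$$\mathcal K=\sum_{i\le l}\big(\cE(N)-\cE(N_{a_i})\big).$$
The ratio $U(s)=\nu(x_0\,\iota\Phi(s))/\E_M\nu(x_0)$ satisfies $\int U^\beta ds\le\|\varrho\|_{1/(1-\beta)}D^\beta$ by H\"older's inequality. The mean of $\log U$ is $\cE(N)-\cE(M)$. Jensen's inequality now gives
$$\beta\big(\cE(N)-\cE(M)\big)\le\mathcal K+\log\big(\|\varrho\|_{1/(1-\beta)}D^\beta\big).\qedhere$$
\end{proof}

We now show that a set which carries enough different frequencies is dense in the cosets of $B_{m_1}$.

\begin{lem}\label{Lem:broad}
Assume the nilpotent case. Let $\theta^1,\dots,\theta^e$ generate a subgroup of $\Gamma$ containing $p^{k_0}\Gamma$. Let $g_a=\mathcal H|F_{\theta^a}|^2$, where $\mathcal H$ is a positivity preserving operator commuting with $K$, and assume $\int g_a\lesssim1$. Let $A'$ be a $B_0$-invariant set on which every $g_a$ is at least $p^{-k_1}/\Vol(A')$, where $k_1\ge0$. Then
$$\frac1{\Vol(A')}\int_{A'}\log\frac1{\E_{B_{m_1}}1_{A'}}\ll_{n,p}\kappa+k_1+\frac{m_1k_0}{\kappa}+o(\log R).$$
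\end{lem}
\begin{proof}
Take $\nu=1_{A'}/\Vol(A')$. The left side is $\cE(B_0)-\cE(B_{m_1})$. Put
$$\varphi_a(N)=\int\nu\log\frac{\E_Ng_a}{\E_N\nu}.$$
By Jensen's inequality $\varphi_a(N)$ increases with $N$ and is at most $\log\int g_a\le o(\log R)$. By hypothesis $\varphi_a(B_0)\ge-k_1\log p$.

Let $2\kappa\le m\le m_1$. Put $\fm=\fb_m$, $\fn=\fb_{m,\kappa}$ and $Y_a=p^{-m}\sum_{i\le e}\theta^a_iv_i$. Note that
\begin{equation}\label{Eq:sandwich}
B_{m-\kappa}\subset N\subset B_{m-\kappa/d}.
\end{equation}

We apply Lemma \ref{Lem:propagation} to $F_{\theta^a}$, with $\fn_0=\fb_0+p^{-\kappa}\fz\subset\fn$ and $\tau=p^{-m}t$. The orbit of the character of $N_0$ consists of the $\xi\in\fb_0^\perp$ with $\langle\xi,z_i\rangle\equiv\theta^a_i\pmod{p^\kappa}$ for $i\le e$. For such $\xi$, the vector $t\xi$ has integral coordinates by (b), and those of weight zero are divisible by $p^u$. Its coordinates of weight one are $\langle t\xi,v_i^*\rangle=\langle\xi,z_i\rangle$. Hence $\tau\xi\in Y_a+\fn$. We conclude that $\E_Ng_a=\E_{N_a}g_a$, and therefore
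$$\cE(N)-\cE(N_a)=\varphi_a(N_a)-\varphi_a(N)\le\varphi_a(B_m)-\varphi_a(B_{m-\kappa}).$$

Next we check the hypothesis of Lemma \ref{Lem:generation}. By (a), an $i$-fold bracket of the vectors $p^{-m}v_1,\dots,p^{-m}v_e$ is congruent modulo $\fn$ to its part of weight $i$. In particular it lies in $\fn$ when $i>d$. Modulo $\fn$, the span of the $Y_a$ contains $p^{k_0-m}v_1,\dots,p^{k_0-m}v_e$. By (c), the $Y_a$ generate a subring of index $\lesssim p^{d^2k_0}$. So Lemma \ref{Lem:generation} and \eqref{Eq:sandwich} give
$$\cE(B_{m-\kappa/d})-\cE(B_m)\ll\sum_a\big(\varphi_a(B_m)-\varphi_a(B_{m-\kappa})\big)+k_0+o(\log R).$$

Sum this over the multiples $m$ of $\kappa/d$ in $[2\kappa,m_1]$, of which there are $O(m_1/\kappa)$. The terms $\varphi_a$ telescope with overlap at most $d$, and contribute $O(k_1)+o(\log R)$. At the two ends of the range the omitted indices are $p^{O(\kappa)}$, and they contribute $O(\kappa)$.
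\end{proof}

\subsection{The solvable case}
\begin{lem}\label{Lem:solvable}
In the solvable case one of the following holds along a subsequence.
\begin{enumerate}
\item For some $g\in\PGL_n(\Q_p)$, the group $K\cap gJg^{-1}$ has index $\lesssim R$ in $K$ and contains $K_{c'}$, where $c-c'\gg\log R$.
\item $F$ is a sum of $O(1)$ orthogonal vectors of $\sigma$ whose absolute values are invariant under a group $J^+$, where $J\subset J^+\subset K$ and $\log[J^+:J]\gg\log R$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\fl,\fh\subset\mathfrak{sl}_n(\KK)$ be the spans of the images of $p^c\fj^\perp$ and of $\fj$. Then $\fh$ is a Lie algebra, $\fl\ne0$, $[\fh,\fl]\subset\fl$ and $\langle\fl,\fh\rangle=0$. Since $|t|p^c\approx1$, we also have $\fl\subset\fh$. By Cartan's criterion $\fl$ is a solvable ideal of $\fh$.

Suppose first that $\fl$ consists of nilpotent matrices. By Engel's theorem the spaces $\{v\in\KK^n:\fl^iv=0\}$ form a flag, and $\fh$ preserves this flag. Lift an adapted basis to a matrix which is moderate together with its inverse. In this basis the entries of $\fj$ below the block diagonal are tiny. The same is true of the entries of $p^c\fj^\perp$ on or below the block diagonal.

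Now conjugate by the matrix which is $p^{-ik}$ on the $i$-th block, where $k$ is a small multiple of $\log R$. This multiplies the block $(i,i')$ by $p^{(i'-i)k}$. Let $g$ denote the total conjugation. Then $\Ad(g)\fj$ has norm $\lesssim1$, and $\Ad(g)\fj^\perp$ has norm $\lesssim p^{c-k}$. As conjugation preserves volume, (1) follows.

Now suppose that $\fl$ contains a matrix which is not nilpotent. By Lie's theorem the eigenvalues are linear forms on $\fl$, defined over $\overline\KK$. Their common kernel $\fl_0$ is a proper subspace defined over $\KK$. It contains $[\fh,\fl]$, because $[\fh,\operatorname{rad}\fh]$ acts nilpotently in every representation. Choose $Y\in\fk$ such that $\langle Y,\cdot\rangle$ vanishes on $\fl_0$ but not on $\fl$. This form is a linear combination of the eigenvalues. So on $\fl$ it satisfies a monic equation whose coefficients are polynomials over $\KK$ in the coefficients of the characteristic polynomial. A lift of this equation holds on $p^c\fj^\perp$ with a tiny error.

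Decompose $F=\sum F_\xi$ under the abelian group $K_{\lceil c/2\rceil}/K_c$. As $F$ is $J$-invariant, the frequencies $\xi$ can be chosen in $\fj^\perp$. By Lemma \ref{Lem:frequency}, the characteristic polynomial of $p^c\xi$ is the same, up to $O(p^{-c/2})$, for all $\xi$ with $F_\xi\ne0$. Hence a single monic polynomial of bounded degree takes tiny values at all the numbers $y_\xi=\langle Y,p^c\xi\rangle$. If $k$ is a small multiple of $\log R$, the $y_\xi$ therefore lie in $O(1)$ classes modulo $p^k$.

The element $w=\exp(p^{c-k}Y)$ acts on $F_\xi$ by $\psi(p^{-k}y_\xi)$. So $F$ is a sum of $O(1)$ orthogonal eigenvectors of $w$. Since $[\fh,\fl]\subset\fl_0$, the action of $J$ changes $y_\xi$ by a tiny amount. For small $k/\log R$ each of these eigenvectors is thus $J$-invariant. Since $\langle Y,\fl\rangle\ne0$, the least positive power of $w$ lying in $J$ has exponent $\gtrsim p^k$. So (2) holds for the group $J^+$ generated by $J$ and $w$.
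\end{proof}

\section{Proof of the main results}
\subsection{Amplified positivity inequality}
We call a sequence of cuspidal representations $\sigma$ \emph{admissible} if $\Lambda_\sigma\lesssim1$ and there is $P$ with
$$\log P=o(\log R),\qquad\log\log R=o(\log P),\qquad\sum_{P<\ell\le2P}a_\sigma(\ell)\ge P^{1-o(1)}.$$

\begin{lem}\label{Lem:amplifier}
Let $\sigma$ be admissible and let $1\lesssim\mu\le1$. There is an operator $H$ with the following properties. It is the convolution with a positive symmetric measure of total mass $\lesssim1$ at the places other than $p$.
\begin{enumerate}
\item $|F|\le H|F|$ for every $F\in\sigma$.
\item Let $f\in L^2(X)$ be nonzero and of level $R^{O(1)}$. Let $\Vol(A)\le R^{-\delta}$ for a fixed $\delta>0$, and suppose that $\|1_AHf\|_2\ge\mu\|f\|_2$. Then the projection $f'$ of $f$ to some admissible $\sigma'$ satisfies $\|1_Af'\|_2\gtrsim\|f\|_2$.
\end{enumerate}
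\end{lem}
\begin{proof}
Put
$$\mathcal T=\frac1P\sum_\ell\phi(\ell/P)(\log\ell)\,t_\ell,\qquad\alpha=\frac1P\sum_\ell\phi(\ell/P)(\log\ell)\,a_\sigma(\ell)\ge P^{-o(1)}.$$
Let $\vartheta\to0$ so slowly that $\alpha^{-1}(\log R)^2\le P^{\vartheta/2}$ and $\log(10/\mu)=o(\vartheta\log R)$. Let $j$ be the least integer with $P^{-\vartheta j}\le\mu/10$. Then $P^j\lesssim1$. Define
$$H=\alpha^{-2j}(\mathcal T^*\mathcal T)^j\exp\Big(1-\frac{\Delta}{1+\Lambda_\sigma}\Big).$$
Its total mass is $P^{O(j)}\lesssim1$, and (1) follows from \eqref{Eq:positivity}.

For (2) we expand $f$ spectrally. The characters contribute $\lesssim\Vol(A)^{1/2}\|f\|_2$ to $\|1_AHf\|_2$, which is less than $\frac\mu3\|f\|_2$. If $\Lambda_{\sigma'}>(1+\Lambda_\sigma)(\log R)^2$, then the eigenvalue of $H$ on $\sigma'$ is less than $\mu/3$.

For the remaining $\sigma'$, the attached representations have conductor $R^{O(1)}$. We apply the explicit formula \cite[Chapter 5]{IK} and bound the higher prime powers by \cite{LRS}. This gives
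$$|\mathcal T(\sigma')|\le\sum_\rho|\tilde\phi(\rho)|P^{\Re\rho-1}+O(P^{-\delta_1}\log R),$$
where $\delta_1=\delta_1(n)>0$, $\tilde\phi$ is the Mellin transform, and $\rho$ runs over the nontrivial zeros of the attached $L$-functions. If there is no zero with $\Re\rho>1-\vartheta$ and $|\Im\rho|\le R$, the right side is $O(P^{-\vartheta}\log R)$.

By Lemmas \ref{Lem:transfer} and \ref{Lem:zerodensity}, only $R^{o(1)}$ of these $\sigma'$ can therefore satisfy $|\mathcal T(\sigma')|\ge P^{-\vartheta}(\log R)^2$. Those which do are admissible, with one of $P/2$, $P$, $2P$ in place of $P$. On the others the eigenvalue of $H$ is at most $3P^{-\vartheta j}<\mu/3$. So $R^{o(1)}$ admissible representations contribute at least $\frac\mu3\|f\|_2$. As $\|H\|\lesssim1$, one of them satisfies (2).
\end{proof}

\subsection{Extremal configurations}
\begin{defn}
A \emph{configuration of type $(\eta,\rho)$} is a sequence $(R,J,\sigma,F,A)$ with $R\to\infty$ as follows. The group $J\subset K$ has index $\lesssim R$, and contains some $K_c$ with $p^c\lesssim R^\rho$. The representation $\sigma$ is admissible, and $F\in\sigma$ is a unit vector. The set $A$ is $J$-invariant, and
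$$\Vol(A)\lesssim R^{-\eta},\qquad\int_A|F|^2\gtrsim1.$$
\end{defn}

Suppose that Theorem \ref{Theo:main} fails for some $\epsilon$. Take counterexamples with $\delta\to0$ and with $c\to\infty$ quickly in terms of $\delta$. With $J=K_c$ and $R=Q^d$, they form a configuration of type $(\epsilon/d,1)$. It is therefore enough to derive a contradiction from a configuration with $\eta>0$.

\begin{lem}\label{Lem:extremal}
Suppose that a configuration with $\eta>0$ exists. Then there is one for which $\eta$ is maximal, and $\rho$ is minimal for this $\eta$. We have $\eta\le1$, and we can arrange the following.
\begin{enumerate}
\item $J$ is uniform, $R=[K:J]$, and the least $c$ with $K_c\subset J$ satisfies $p^c\approx R^\rho$.
\item $F$ is $J$-invariant.
\item $y\le|F|^2\le2y$ on $A$, where $y\approx1/\Vol(A)\approx R^\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Take any configuration with $\eta>0$, and put $f=(\E_J|F|^2)^{1/2}$. Let $H$ be given by Lemma \ref{Lem:amplifier} with $\mu=\|1_AF\|_2$. Minkowski's inequality gives $f\le Hf$, so $\|1_AHf\|_2\ge\|1_Af\|_2=\mu$. By Lemma \ref{Lem:amplifier}(2) we may replace $F$ by a normalised projection of $f$. This gives (2) without changing the type.

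The Sobolev inequality at the archimedean place now gives $|F|^2\lesssim[K:J]$. Hence $R^\eta\lesssim[K:J]$, and $\eta\le1$. One can always take $\rho\le1$, and the set of types is closed by a diagonal argument. So the extremal type exists.

For this type $[K:J]\approx R$, since otherwise replacing $R$ by $[K:J]$ would increase $\eta$. We pass to a uniform subgroup of bounded index, and (1) follows from the minimality of $\rho$.

Finally, remove from $A$ the points where $|F|^2<\frac12\Vol(A)^{-1}\int_A|F|^2$. This keeps half of the mass. The remaining values of $|F|^2$ lie in $O(\log R)$ dyadic intervals, and we keep the one with the largest mass. By the maximality of $\eta$, the new set still has volume $\approx R^{-\eta}$.
\end{proof}

We shall also need an elementary stabilisation lemma.

\begin{lem}\label{Lem:stable}
Let $1\le k\le\kappa$, and let $L_0\subset\dots\subset L_{3e+3}$ be subgroups of $\Gamma=(\Z/p^\kappa)^e$. Let $V_i\subset(\Z/p^k)^e$ be the reduction of $L_i'=\{\theta\in\Gamma:p^{ik}\theta\in L_i\}$. Then for some $1\le i\le3e+1$ we have $V_{i-1}=V_i=V_{i+1}$, and this group is a direct summand of $(\Z/p^k)^e$.
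\end{lem}
\begin{proof}
The groups $L_i'$ increase. So for some $j\in\{0,3,\dots,3e\}$, the groups $L_j'$ and $L_{j+3}'$ have the same reduction modulo $p$. Write $\Gamma=U\oplus U'$, where $U\subset L_j'$ has this reduction. Suppose that $L'_{j+2}\cap U'\not\subset p^kU'$. Then $L'_{j+2}$ contains $p^k\theta$ for some $\theta\in U'\setminus pU'$. This gives $\theta\in L'_{j+3}$, a contradiction. So $V_j$, $V_{j+1}$ and $V_{j+2}$ all equal the reduction of $U$.
\end{proof}

\subsection{Proof of Theorem \ref{Theo:main}}
Take the configuration of Lemma \ref{Lem:extremal}, and consider the two cases of Section \ref{Sec:coordinates}.

In the solvable case we apply Lemma \ref{Lem:solvable}. If (1) holds, then $K\cap gJg^{-1}$, $F(\cdot\,g)$ and $Ag^{-1}$ give a configuration with the same $\eta$ and a smaller $\rho$. If (2) holds, one summand $F_1$ satisfies $|F_1|^2\ge y/C$ on a positive proportion of $A$, for a constant $C$. The set $\{|F_1|^2\ge y/C\}$ is $J^+$-invariant, has volume at most $C/y$, and carries mass $\gtrsim1$ of $F_1$. This gives a larger $\eta$. Both are impossible.

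So we are in the nilpotent case, and we use the notation of Section \ref{Sec:coordinates}. Let $\omega>0$ be a small constant, to be chosen in terms of $\eta$, $n$ and $p$. Put
$$\kappa=d\lfloor\omega m_1\rfloor,\qquad k=\lfloor\omega^2m_1\rfloor,\qquad I=3e+3.$$
Let $H$ be given by Lemma \ref{Lem:amplifier} with $\mu=(\log R)^{-1}\int_A|F|^2$. With $F_\theta$ as in \eqref{Eq:caps}, define for $0\le i\le I$
$$g_{\theta,i}=(1+H)^i|F_\theta|^2,\qquad y_i=p^{-(i+1)(2e+2)\kappa}y,\qquad\Theta_i(x)=\{\theta\in\Gamma:g_{\theta,i}(x)\ge y_i\}.$$
Thus $\Theta_i(x)$ records the frequencies which are significant at $x$ or at its Hecke neighbours. These sets increase with $i$. As functions of $x$ they are invariant under $B_0$ and $Z_\kappa$, and equivariant under $J$.

Let $L_i(x)$ be the group generated by $\Theta_i(x)$, and define $V_i(x)$ as in Lemma \ref{Lem:stable}. By that lemma there are an index $i$ and a $B_0$-invariant set $A_0\subset A$, with $\Vol(A_0)\gg\Vol(A)$, such that
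\begin{equation}\label{Eq:stable}
V_{i-1}(x)=V_i(x)=V_{i+1}(x)\qquad(x\in A_0).
\end{equation}
We may also assume that this direct summand is either all of $(\Z/p^k)^e$ throughout $A_0$, or proper throughout $A_0$. We call these the broad and the narrow case.

\medskip
\emph{The broad case.} Here $L_I(x)\supset p^{Ik}\Gamma$ for $x\in A_0$. By Nakayama's lemma, $L_I(x)$ is generated by $e$ elements $\theta^1,\dots,\theta^e$ of $\Theta_I(x)$. We choose them as a function of the set $\Theta_I(x)$. This divides $A_0$ into at most $p^{e^2\kappa}$ classes, each of them $B_0$-invariant. We discard the classes of volume less than $p^{-(e^2+1)\kappa}\Vol(A)$, whose total volume is negligible.

To each remaining class $A'$ we apply Lemma \ref{Lem:broad}, with $g_a=g_{\theta^a,I}$, $k_0=Ik$ and $k_1\ll_n\kappa$. The resulting bound is $O_{n,p}(\omega m_1)$. As $\cE$ is monotone, the bound remains true for the smaller group $Z_{m_1}$ in place of $B_{m_1}$. By Markov's inequality, at least half of $A'$ lies in
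$$A^+=\{x:\E_{Z_{m_1}}1_A(x)\ge p^{-C\omega m_1}\},$$
where $C$ depends only on $n$ and $p$. Hence
$$\int_{A^+}|F|^2\gtrsim1,\qquad\Vol(A^+)\lesssim p^{C\omega m_1}R^{-\eta}.$$

Since $A$ is $J$-invariant and $J$ normalises $Z_{m_1}$, the set $A^+$ is invariant under $JZ_{m_1}$. By \eqref{Eq:newdirections} this group has index $\lesssim Rp^{-m_1}$ in $K$. We choose $\omega$ with $C\omega<\eta$. As $m_1\asymp\log R$, we obtain a configuration with a larger $\eta$, which is impossible.

\medskip
\emph{The narrow case.} Here $F$ is nearly invariant in some direction at each point of $A_0$, but the direction depends on the point. We use $H$ to isolate a single direction.

Write $H(x,dx')$ for the kernel of $H$. Call a pair $(x,x')$ \emph{bad} if, for some $j<I$,
$$\Theta_j(x')\not\subset\Theta_{j+1}(x)\qquad\text{or}\qquad\Theta_j(x)\not\subset\Theta_{j+1}(x').$$
If $\theta\notin\Theta_{j+1}(x)$, then $Hg_{\theta,j}(x)<y_{j+1}$. So the $x'$ with $\theta\in\Theta_j(x')$ have $H(x,\cdot)$-measure at most $y_{j+1}/y_j$. Summing over $\theta$ and $j$, we see that for each $x$ the bad pairs of the first kind have measure $O(p^{-2\kappa})$. Those of the second kind are their transposes. By symmetry and Schur's test, the part $H^{\mathrm{bad}}$ of $H$ supported on bad pairs has operator norm $\lesssim p^{-\kappa}$.

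For a subgroup $V\subset(\Z/p^k)^e$ put
$$X_V=\{x\in X:V_i(x)=V\},\qquad f_V=|F|1_{X_V}.$$
If $(x,x')$ is not bad, then $V_{i-1}(x)\subset V_i(x')\subset V_{i+1}(x)$. If moreover $x\in A_0\cap X_V$, then \eqref{Eq:stable} shows that $x'\in X_V$. Lemma \ref{Lem:amplifier}(1) therefore gives
$$|F|\le Hf_V+H^{\mathrm{bad}}|F|\qquad\text{on }A_0\cap X_V.$$
The sets $X_V$ partition $X$, so
$$\sum_V\|1_{A_0\cap X_V}Hf_V\|_2^2\gg\int_A|F|^2,\qquad\sum_V\|f_V\|_2^2=1.$$
Hence there is a proper direct summand $V$ with $\|1_{A\cap X_V}Hf_V\|_2\ge\mu\|f_V\|_2>0$. The function $f_V$ is $K_c$-invariant. By Lemma \ref{Lem:amplifier}(2) there are an admissible $\sigma'$ and a unit vector $F'\in\sigma'$ with
\begin{equation}\label{Eq:onecolour}
\int_{A\cap X_V}|F'|^2\gtrsim1.
\end{equation}

Let $J_V\subset J$ be the stabiliser of $V$, and put $D=[J:J_V]\le R^{O(1)}$. The $J$-translates of $X_V$ are $D$ disjoint sets with the same $F$-mass. So $\|f_V\|_2^2\le1/D$.

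Let $W\subset Z_k$ be the common kernel of the characters in $V$. It is normalised by $J_V$, and $[W:Z_0]\ge p^k$. On $X_V$, every $\theta$ whose reduction lies outside $V$ satisfies $|F_\theta|^2<y_0$. The other $F_\theta$ are $W$-invariant, and so is $X_V$. For $x\in A\cap X_V$ and $w\in W$ we thus have
$$|F(xw)|\ge y^{1/2}-2p^{e\kappa}y_0^{1/2}\ge\tfrac12y^{1/2}.$$
It follows that the set $A^*=(A\cap X_V)W$ satisfies
$$\Vol(A^*)\le4\|f_V\|_2^2/y\lesssim R^{-\eta}D^{-1}.$$

The set $A^*$ is invariant under $J_VW$. By \eqref{Eq:newdirections} this group has index $\lesssim R^*=RDp^{-k}$ in $K$. Since $\eta\le1$,
$$\Vol(A^*)\lesssim(R^*)^{-\eta}p^{-\eta k}.$$
As $k\asymp\log R$, this and \eqref{Eq:onecolour} give a configuration with a larger $\eta$. This contradiction proves Theorem \ref{Theo:main}.\qed

\subsection{Proof of Theorem \ref{Theo:Lq}}\label{Sec:Lq}
We may assume that $Q$ is large and $\|F\|_2=1$. Consider the representations attached to those cuspidal $\sigma$ which have a vector of level $Q$ and satisfy $\Lambda_\sigma\le(1+\Lambda)(\log Q)^2$. Let $0<\vartheta<1/2$, and suppose that their $L$-functions satisfy
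\begin{equation}\label{Eq:quasiLindelof}
L(s)\ll_{\epsilon'}Q^{\epsilon'}\qquad(\Re s=1-\vartheta,\ |\Im s|\le Q)
\end{equation}
for all $\epsilon'>0$. We claim that \eqref{Eq:Lq} then holds for $2\le q<2+\frac{4\vartheta}{n-1}$. Letting $\vartheta\to1/2$ gives the statement under the Lindel\"of hypothesis.

Put $P=Q^\delta$ and
$$H=P^{\delta-1}\sum_m\phi(m/P)\,t_m\exp\Big(1-\frac\Delta{1+\Lambda}\Big),$$
where $m$ runs over all integers coprime to $S$ and $p$. Keeping only the primes, we see from \eqref{Eq:positivity} and fullness that $|F|\le H|F|$. The total mass of $H$ is at most $M=P^{\frac{n-1}2+2\delta}$.

On the cuspidal spectrum of level $Q$, the norm of $H$ is at most $P^{-\vartheta+3\delta}$. For large $\Lambda_\sigma$ this is due to the heat kernel. Otherwise it follows from Mellin inversion and \eqref{Eq:quasiLindelof}, with the convexity bound for $|\Im s|>Q$. Separating the characters, we obtain for each $j\ge0$
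$$|F|\le H^j|F|\le nM^j+E_j,\qquad\|E_j\|_2\le P^{-j(\vartheta-3\delta)}.$$
So the set $\{|F|>2nM^j\}$ has mass at most $4P^{-2j(\vartheta-3\delta)}$, and
$$\int|F|^q\ll\sum_{j\ge0}M^{(j+1)(q-2)}P^{-2j(\vartheta-3\delta)}\ll M^{q-2}\le Q^\epsilon$$
when $\delta$ is small. This proves the claim.

It remains to verify \eqref{Eq:quasiLindelof} for almost all $p$. An attached representation which is unramified at $p$ has conductor $(\log Q)^{O(1)}$, and for it the convexity bound suffices. The others are ramified at $p$, unramified outside $S\cup\{p\}$, and have conductor at most $Q^{b'}$ with $b'=b'(n)$.

Call $p$ \emph{exceptional} if some cuspidal representation of $\GL_n$ (or of $\GL_3$, when $n=2$) with trivial central character and these three properties has a zero with $\Re s>1-2\vartheta$ and $|\Im s|\le2Q$. Such a representation determines $p$. By Lemma \ref{Lem:zerodensity}, there are $O(x^{1/2})$ exceptional primes up to $x$ if $\vartheta=\vartheta(n,c)$ is small. For the other primes, \eqref{Eq:quasiLindelof} follows from the zero-free region by the Borel--Carath\'eodory and three circles theorems, as in Littlewood's deduction of the Lindel\"of hypothesis from the Riemann hypothesis.\qed

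\subsection{Proof of Proposition \ref{Prop:density}}\label{Sec:density}
We may assume that $n\ge3$ and that $Q$ is large. Let $\mathcal P$ be the set of primes in $(P,2P]$ outside $S\cup\{p\}$, where $P=Q^\delta$. For $\ell\in\mathcal P$ put
$$U_\ell=T_\ell^*T_\ell-\frac{(T_\ell^*T_\ell)^2}{2n^2}.$$
For every $\pi$ we have $U_\ell(\pi)\le2n|\lambda_\pi(\ell)|$. On the support of the Plancherel measure at $\ell$ we have $|\lambda(\ell)|\le n$, and the mean of $|\lambda(\ell)|^2$ is at least $1$. So $U_\ell$ has Plancherel mean $u_\ell\ge1/2$ and bounded variance. Put $U=\sum_{\ell\in\mathcal P}(U_\ell-u_\ell)$. If $\pi$ is not $\delta$-full, then $U(\pi)\le-|\mathcal P|/4$.

We apply the trace formula to $U^2$. At $p$ we use the projector onto the $K(c)$-fixed vectors. At infinity we use a fixed compactly supported function whose transform is nonnegative on the spectrum and at least $1$ when $\Lambda_\pi\le\Lambda$.

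Suppose that $\gamma\in G(\Q)$ contributes. The characteristic polynomial of $\Ad\gamma$ has bounded rational coefficients with denominators $P^{O(1)}$, and it is congruent to $(x-1)^d$ modulo $Q$. For small $\delta$ it therefore equals $(x-1)^d$. Since $\mathcal D$ is a division algebra, $\gamma$ is semisimple, and so $\gamma=1$. The identity term is $\ll Q^d|\mathcal P|$. By positivity, the sum in the proposition is $\ll Q^d/|\mathcal P|\ll Q^{d-\delta}\log Q$.\qed

\end{document}
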